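\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\allowdisplaybreaks[2]
\title[Optimal stability in an unknown medium]{Optimal stability for the inverse source problem of the stochastic fractional Helmholtz equation in an unknown medium}
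\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 35R11, 35R60, 35P25}
\keywords{fractional Helmholtz equation, inverse source problem, white noise, unknown medium, optimal stability}

\begin{document}
\begin{abstract}
We consider the three-dimensional fractional Helmholtz equation driven by real spatial white noise of unknown strength.
The data are the two-point correlations of the field at one frequency in an arbitrarily small exterior open set.
For strengths in a ball of $H^m$, $m>3/2$, and every fractional order in $(0,1)$, we prove a logarithmic stability estimate in $L^\infty$ with exponent $m-3/2$, and we show that this exponent is optimal.
The medium need not be known: the estimate holds even when the two fields propagate in different media.
If the source does not vanish, the same data also determine the medium, with the optimal logarithmic exponent $m$ in $L^2$.
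The proofs rest on a H\"older estimate for the low frequencies of a source and on a linear formula, independent of the medium, that extracts the strength from the covariance of the effective source.
\end{abstract}
\maketitle

\section{Introduction}

Time-harmonic waves in fractional quantum mechanics \cite{Laskin} and in other nonlocal models are governed by the fractional Helmholtz operator.
When such waves are excited by noise, the observable quantities are their correlations.
These depend both on the noise and on the medium, and in passive imaging one usually knows neither.

We consider the equation
\begin{equation}\label{eq:model}
\bigl((-\Delta)^\sigma-k^{2\sigma}r(x)+q(x)\bigr)u=\sqrt{\mu(x)}\,\dot W(x)\quad\text{in }\R^3,
\end{equation}
with $0<\sigma<1$ and a fixed frequency $k>0$, and we take its outgoing solution.
Here $\dot W$ is real Gaussian white noise, $\mu\geq0$ is the source strength, $r$ is a refractive coefficient and $q$ is a potential.
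At one frequency the medium enters only through
\[
 V=q+k^{2\sigma}(1-r).
\]
Both $\mu$ and $V$ are supported in a compact set $K$ with nonempty interior, contained in a bounded open set $B$.
The field is observed in a nonempty bounded open set $O\subset\R^3\setminus\overline B$, and the data are
\[
 F_{\mu,V}(x,z)=\E[u(x)u(z)],\qquad x,z\in O.
\]

Let $\cR_0$ be the outgoing resolvent for $V=0$.
Fix a real $\chi\in C_c^\infty(B)$ equal to one near $K$, and put $R=\chi\cR_0\chi$.
We call $V$ \emph{admissible} if $I+VR$ is invertible on $L^2(\R^3)$.
For $m>3/2$, $E>0$ and $M>1$, the a priori classes are
\begin{align*}
 \cA&=\{\mu\in H^m(\R^3):\ \mu\geq0,\ \supp\mu\subset K,\ \norm\mu_{H^m}\leq E\},\\
 \cV&=\{V\in H^m(\R^3;\R):\ \supp V\subset K,\ \norm V_{H^m}\leq M,\ \norm{(I+VR)^{-1}}_{L^2\to L^2}\leq M\}.
\end{align*}
Given two pairs $(\mu_1,V_1)$ and $(\mu_2,V_2)$, we write
\begin{equation}\label{eq:delta}
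 \delta=\norm{F_{\mu_1,V_1}-F_{\mu_2,V_2}}_{L^2(O\times O)},\qquad
 L=\log\Bigl(3+\frac E\delta\Bigr).
\end{equation}
Negative powers of $L$ are read as zero when $\delta=0$.

Our starting point is a theorem of Qiu, Xu and Zhao \cite[Theorem~1.1]{QXZ}.
They assume that the medium $V_1=V_2$ is known and smooth, and that $k$ avoids a discrete set of poles, so that the medium lies in $\cV$ for some $M$.
They prove
\begin{equation}\label{eq:old}
 \norm{\mu_1-\mu_2}_{L^\infty}\leq CEL^{-\theta}\qquad\text{for }\
 0<\theta<\frac\sigma\kappa\,\frac{m-3/2}{\max\{m-1+\sigma,1\}},
\end{equation}
where $\kappa$ is an unspecified constant, independent of $m$, produced by a chain of three-ball inequalities.
In particular, $\theta$ stays below $\sigma/\kappa$ however smooth the source is.
Our main result gives the optimal exponent and removes the assumption that the medium is known.

\begin{theorem}\label{thm:source}
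Let $0<\sigma<1$ and $m>3/2$.
For all $\mu_1,\mu_2\in\cA$ and $V_1,V_2\in\cV$,
\begin{equation}\label{eq:source}
 \norm{\mu_1-\mu_2}_{L^2}\leq CEL^{-m},\qquad
 \norm{\mu_1-\mu_2}_{L^\infty}\leq CEL^{-(m-3/2)}.
\end{equation}
\end{theorem}

If the medium is known, \eqref{eq:source} holds even for an admissible $V$ that is merely bounded; see Proposition~\ref{prop:rough}.
If it is unknown, it can be recovered from the same data, provided that some noise is present.

\begin{theorem}\label{thm:medium}
Let $0<\sigma<1$, $m>3/2$ and $\eps_0>0$.
For all $\mu_1,\mu_2\in\cA$ with $\norm{\mu_1}_{L^2}\geq\eps_0E$ and all $V_1,V_2\in\cV$,
\begin{equation}\label{eq:medium}
 \norm{V_1-V_2}_{L^2}\leq CL^{-m},\qquad
 \norm{V_1-V_2}_{L^\infty}\leq CL^{-(m-3/2)},
\end{equation}
where $C$ depends also on $\eps_0$.
In particular, $F_{\mu,V}$ determines both $\mu$ and $V$ whenever $\mu\not\equiv0$.
\end{theorem}

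No relation between the supports of $\mu$ and $V$ is required.
To discuss optimality, let $\omega_V(\delta)$ be the supremum of $\norm{\mu_1-\mu_2}_{L^\infty}$ over all $\mu_1,\mu_2\in\cA$ with $\norm{F_{\mu_1,V}-F_{\mu_2,V}}_{L^2(O\times O)}\leq\delta$.
This is the modulus of continuity of the inverse problem in the known medium $V$.

\begin{theorem}\label{thm:sharp}
Let $0<\sigma<1$, $m>3/2$, $0<\delta\leq E$ and $L=\log(3+E/\delta)$.
The following statements hold with constants $c>0$ independent of $\delta$.
\begin{enumerate}
\item[(i)] If $V\in\cV$ is real analytic in some ball contained in $K$, then $\omega_V(\delta)\geq cEL^{-(m-3/2)}$.
For every $V\in\cV$ one has $\omega_V(\delta)\geq cEL^{-(2m-3)}$.
\item[(ii)] Let $\cX$ be the space of real $H^m$ functions supported in $K$, or the space of real $C^\infty$ functions supported in $K$.
The admissible $V$ for which $\omega_V(\delta)=O(L^{-\theta})$ as $\delta\to0$ with some $\theta>m-3/2$ form a meagre subset of $\cX$.
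\item[(iii)] There is a nonzero $\mu\in\cA$ such that, for every $\delta$, some smooth $V_1,V_2\in\cV$ satisfy
\[
 \norm{F_{\mu,V_1}-F_{\mu,V_2}}_{L^2(O\times O)}\leq\delta,\qquad
 \norm{V_1-V_2}_{L^2}\geq cL^{-m}.
\]
\end{enumerate}
\end{theorem}

Thus the $L^\infty$ bound in \eqref{eq:source} is attained up to a constant, already in a known homogeneous medium.
By interpolation the $L^2$ bound is optimal as well.
Part (iii) shows that the $L^2$ bound in \eqref{eq:medium} is optimal.

The unique continuation property of the fractional Laplacian is the basis of the fractional Calder\'on problem \cite{GSU,GRSU}.
R\"uland and Salo made it quantitative through the Caffarelli--Silvestre extension \cite{CS} and obtained logarithmic stability with a nonexplicit exponent \cite{RS}.
The logarithm cannot be avoided there \cite{RS2,BCR}.
For the deterministic fractional Helmholtz equation, a source and a medium were recovered together in \cite{CL}, and stability for the potential from multifrequency active measurements was proved in \cite{QXZ2}.

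For the classical Helmholtz equation with a white noise source, see \cite{BCL,LL}.
Mickan and Hohage \cite{MH} obtained the logarithmic exponent $m$ in $L^2$ for a known homogeneous medium, with data on a surface enclosing the source.
Li, Liu and Ma \cite{LLM} recovered the variance of the source independently of the potential by letting the frequency tend to infinity, and used active measurements to find the potential.
M\"uller and Hohage \cite{MuH} determine a potential from covariances on two surfaces under a nondegeneracy condition on exterior sources.
For the fractional equation, high-frequency recovery from one realization is treated in \cite{LiLi}, and at a fixed frequency the closest result is \eqref{eq:old}.

In this work we write $u=\cR_0H$, where $H=\sqrt\mu\dot W-Vu$ is the effective source, and we first recover the covariance of $H$.
This step involves only the free equation.
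From \cite{QXZ} we take the multiplier $b=(|\xi|^2-k^2)/(|\xi|^{2\sigma}-k^{2\sigma})$, the use of its positivity, and the extension of $b(D)H$ to the upper half-space.
There, smallness is propagated down to the boundary before positivity is used, and this descent produces $\kappa$.
We use positivity at a fixed height instead, which controls all frequencies of $H$ up to a multiple of $L$.
Next, $\mu$ is the leading term of the symbol of the covariance, and Richardson extrapolation removes the terms that involve the medium.
The medium is then read from the next term.
The lower bounds follow the approach of Mandache \cite{Man}; see also \cite{KRS}.

Section~\ref{dp} treats the direct problem for media in $\cV$.
Section~\ref{ip} contains the continuation estimate and the proofs of the three theorems.
Section~\ref{sec:conclusion} states what remains open, and three auxiliary lemmas are proved in the appendix.

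\section{Direct problem}\label{dp}

We use $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.
The pairing $\langle f,g\rangle=\int fg$ is bilinear, and $\top$ denotes the corresponding transpose.
A norm without subscript is an $L^2$ norm or an operator norm between $L^2$ spaces.
The operator $P_\lambda=P_\lambda^\top$ is the orthogonal projection onto the frequencies $|\xi|\leq\lambda$.
Constants may depend on $\sigma,m,k,M,K,B,O$ and $\chi$.
Since $F_{\mu,V}$ is linear in $\mu$, \emph{we take $E=1$ from now on}.

The operator $\cR_0$ has the multiplier $(|\xi|^{2\sigma}-k^{2\sigma}-i0)^{-1}$.
Its convolution kernel is (see \cite[Lemma~2.1]{QXZ})
\begin{equation}\label{eq:green}
 G(x)=\frac{k^{2-2\sigma}}{4\pi\sigma}\frac{e^{ikd}}d+\frac1{2\pi^2d}\int_0^\infty e^{-ds}\rho(s)\,s\,ds,
 \qquad
 \rho(s)=\frac{s^{2\sigma}\sin\pi\sigma}{|s^{2\sigma}e^{i\pi\sigma}-k^{2\sigma}|^2},
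\end{equation}
where $d=|x|$.
Since $\rho(s)\leq Cs^{-2\sigma}$, the right-hand side is holomorphic for $\Re d>0$ and is $O(|d|^{2\sigma-3})$ on bounded parts of the sector $|\arg d|\leq\pi/4$.
Taking $d=\sqrt{z\cdot z}$, we see that $G$ extends holomorphically to a complex neighborhood of $\R^3\setminus\{0\}$, with
\begin{equation}\label{eq:green-complex}
 |G(y+z)|\leq C|y|^{2\sigma-3}\qquad\text{for } z\in\C^3,\ |z|\leq|y|/4,
\end{equation}
when $y\neq0$ ranges over a bounded subset of $\R^3$.

Let $p$ be a smooth function equal to $(|\xi|^{2\sigma}-k^{2\sigma})^{-1}$ for $|\xi|\geq2k$.
Then
\begin{equation}\label{eq:split}
 \cR_0=p(D)+\cS,
\end{equation}
where the multiplier of $\cS$ is a compactly supported distribution, so that $\cS$ has a smooth kernel.
Hence $R=R^\top$ maps $H^s$ to $H^{s+2\sigma}$ for all $s$, and it is compact on $L^2$.
For an admissible $V$ we set
\[
 A_V=(I+VR)^{-1},\qquad R_V=RA_V,\qquad \cC_{\mu,V}=A_V\,\mu\,A_V^\top .
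\]
Here functions act by multiplication.
We have
\begin{equation}\label{eq:identities}
 A_V^\top=(I+RV)^{-1}=I-RA_VV,\qquad R_V=A_V^\top R=R_V^\top=R-R_VVR.
\end{equation}
The operator $R_V$ is compact on $L^2$.
Since $A_Vf=f-VRA_Vf$, the operator $A_V$ preserves the property of being supported in $K$.
Thus $\cC_{\mu,V}=\cC_{\mu,V}^\top$ takes values in the functions supported in $K$.

\begin{lemma}\label{lem:mapping}
For $|s|\leq m$, the operators $A_V$, $A_V^\top$ and $\cC_{\mu,V}$ are bounded on $H^s$, uniformly for $\mu\in\cA$ and $V\in\cV$.
If $3/2<s<m$, every sequence in $\cV$ has a subsequence $V_n$ converging in $H^s$ to some $V\in\cV$, and $R_{V_n}\to R_V$ in operator norm on $L^2$ and on $H^s$.
\end{lemma}

\begin{proof}
Since $H^m$ is an algebra, interpolation and duality show that its elements are multipliers of $H^s$ for $|s|\leq m$.
So $VR$ and $RV$ map $H^s$ to $H^{\min\{s+2\sigma,m\}}$.
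If $2\sigma N\geq m$, the identity
\[
 A_V=\sum_{n<N}(-VR)^n+(-VR)^NA_V
\]
bounds $A_V$ on $H^s$ for $0\leq s\leq m$.
The same argument applies to $A_V^\top$, and negative $s$ follow by transposition.

Rellich's theorem gives a subsequence $V_n\to V$ in $H^s\subset L^\infty$, with $\norm V_{H^m}\leq M$.
The operator $I+VR$ is a norm limit of operators whose inverses are bounded by $M$, so $V\in\cV$.
The last assertion follows from $A_{V_n}-A_V=A_{V_n}(V-V_n)RA_V$.
\end{proof}

The source $f=\sqrt\mu\dot W$ is supported in $K$ and lies in $H^{-m}$ almost surely, because
\[
 \E\norm f_{H^{-m}}^2=(2\pi)^{-3}\norm\mu_{L^1}\int_{\R^3}\langle\xi\rangle^{-2m}d\xi<\infty.
\]
The outgoing solution of \eqref{eq:model} is, by definition, the solution $u\in H^{-m}_{\rm loc}$ of the Lippmann--Schwinger equation $u=\cR_0(f-Vu)$.
For smooth media this is the solution satisfying the Sommerfeld condition \cite[Section~2.1]{QXZ}.
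Define $\cT:L^2(\R^3)\to L^2(O)$ by $\cT h=(\cR_0\chi h)|_O$.

\begin{proposition}\label{prop:direct}
For $\mu\in\cA$ and $V\in\cV$, the outgoing solution exists, is unique, and equals $\cR_0A_Vf$.
For $x\in O$,
\begin{equation}\label{eq:wiener}
 u(x)=\int_Kv_x\sqrt\mu\,dW,\qquad v_x=A_V^\top\bigl(\chi G(x-\cdot)\bigr).
\end{equation}
Consequently
\begin{equation}\label{eq:covariance}
 F_{\mu,V}(x,z)=\int_K\mu\,v_xv_z\,dy,
\end{equation}
and $F_{\mu,V}$ is the integral kernel of $\cT\cC_{\mu,V}\cT^\top$.
\end{proposition}

\begin{proof}
The substitution $H=f-Vu$, $u=\cR_0H$ turns the Lippmann--Schwinger equation into $(I+VR)H=f$.
By Lemma~\ref{lem:mapping}, its only solution in $H^{-m}$ is $A_Vf$.
For $x\in O$ the function $\chi G(x-\cdot)$ is smooth, so $u(x)=\langle A_Vf,\chi G(x-\cdot)\rangle=\langle f,v_x\rangle$.
The white noise isometry gives \eqref{eq:covariance}.
The last assertion follows from $\int_Og(x)v_x\,dx=A_V^\top\cT^\top g$.
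\end{proof}

\section{Inverse random source problem}\label{ip}

\subsection{H\"older stability at low frequencies}

The following estimate for the free equation is the source of the optimal exponent.

\begin{proposition}\label{prop:holder}
Let $K'\subset\R^3$ be compact, and let $Q$ be an open ball with $\overline Q\cap K'=\emptyset$.
There are $C>0$ and $\gamma\in(0,1)$ such that every $H\in L^2$ supported in $K'$ satisfies
\begin{equation}\label{eq:holder}
 \norm{P_\lambda H}\leq Ce^{\lambda}\norm H^{1-\gamma}\norm{\cR_0H}_{L^2(Q)}^\gamma\qquad\text{for all }\lambda>0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathsf K_\sigma$ be the modified Bessel function of the second kind, and put
\[
 b(\zeta)=\frac{\zeta^2-k^2}{\zeta^{2\sigma}-k^{2\sigma}},\qquad
 \varphi(\zeta)=\frac{2\sin\pi\sigma}\pi\Bigl(\frac\zeta2\Bigr)^\sigma\mathsf K_\sigma(\zeta).
\]
Up to a constant factor, $\varphi(t|\xi|)$ is the multiplier of the Caffarelli--Silvestre extension at height $t$.
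Both functions are holomorphic for $\Re\zeta>0$ and continuous for $\Re\zeta\geq0$, the singularity of $b$ at $k$ being removable.
On $[0,\infty)$ the function $b$ is positive and tends to infinity.
Together with standard properties of $\mathsf K_\sigma$ \cite[\S\S10.25, 10.27, 10.32, 10.40]{NIST}, this gives
\begin{equation}\label{eq:bessel-bounds}
 |b(\zeta)|\leq C\langle\zeta\rangle^2,\quad
 |\varphi(\zeta)|\leq C\langle\zeta\rangle e^{-\Re\zeta}\quad(\Re\zeta\geq0),\qquad
 b(s)\geq c,\quad\varphi(s)\geq ce^{-2s}\quad(s\geq0),
\end{equation}
and
\[
 \varphi(\zeta)=\sum_{n\geq0}(a_n-a_n'\zeta^{2\sigma})\zeta^{2n},\qquad
 a_n=\frac{4^{-n}}{n!\,\Gamma(n+1-\sigma)},\quad
 a_n'=\frac{4^{-n-\sigma}}{n!\,\Gamma(n+1+\sigma)}.
\]
For $0<t\leq1/2$, define $\Phi_t$ by $\widehat\Phi_t(\xi)=b(|\xi|)\varphi(t|\xi|)$, and put
\[
 \beta_n=\bigl(a_n-(kt)^{2\sigma}a_n'\bigr)t^{2n}.
\]
Since $(2n)!\leq4^n(n!)^2$, we have $|\beta_n|\leq C(n+1)t^{2n}/(2n)!$.

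We first show that
\begin{equation}\label{eq:local-series}
 \Phi_t(x)=\sum_{n\geq0}\beta_n(-\Delta)^n(-\Delta-k^2)G(x),\qquad|x|\geq2t,
\end{equation}
with uniform convergence.
Write $d=|x|$.
By \eqref{eq:bessel-bounds} we may rotate the contour in the radial Fourier inversion formula onto the positive imaginary axis:
\[
 \Phi_t(x)=\frac1{2\pi^2d}\,\Im\int_0^\infty e^{id\zeta}b(\zeta)\varphi(t\zeta)\,\zeta\,d\zeta
 =-\frac1{2\pi^2d}\int_0^\infty e^{-ds}\,\Im\bigl[b(is)\varphi(its)\bigr]s\,ds.
\]
The function $\zeta^{2\sigma}b(\zeta)-k^{2\sigma}b(\zeta)=\zeta^2-k^2$ is real at $\zeta=is$, and $\Im b(is)=(s^2+k^2)\rho(s)$.
Therefore
\[
 \Im\bigl[b(is)\varphi(its)\bigr]=(s^2+k^2)\rho(s)\sum_{n\geq0}\beta_n(-s^2)^n.
\]
Because $\sum_n|\beta_n|s^{2n}\leq C(1+ts)e^{ts}$, we may integrate term by term, uniformly for $d\geq2t$.
Away from the origin, $-\Delta-k^2$ annihilates the first term in \eqref{eq:green}, and $\Delta(e^{-ds}/d)=s^2e^{-ds}/d$.
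This proves \eqref{eq:local-series}.

Now assume $\norm H=1$, and put $w=\cR_0H$ and $\eps=\norm w_{L^2(Q)}$.
Let $x_0$ be the center of $Q$.
By \eqref{eq:green-complex}, for a small fixed $r_0$ the function $w$ extends holomorphically to the complex ball $|z-x_0|<4r_0$, where it is bounded by $C$.
Lemma~\ref{lem:propagation} gives $|w|\leq C\eps^{\gamma_1}$ for $|z-x_0|\leq3r_0$, with some $\gamma_1\in(0,1)$.
Cauchy's inequalities on polydiscs of radius $r_0$ then yield
\[
 |\Delta^nw(x)|\leq C\,3^n(2n)!\,r_0^{-2n}\eps^{\gamma_1},\qquad x\in\R^3,\ |x-x_0|\leq r_0.
\]
Fix $t=\frac12\min\{1,r_0,\operatorname{dist}(Q,K')\}$ and set $Z=\Phi_t*H$.
For the same $x$, \eqref{eq:local-series} gives
\[
 |Z(x)|\leq\sum_{n\geq0}|\beta_n|\,|\Delta^n(\Delta+k^2)w(x)|
 \leq C\eps^{\gamma_1}\sum_{n\geq0}(n+1)^3\Bigl(\frac34\Bigr)^n\leq C\eps^{\gamma_1}.
\]
Since $|\widehat Z(\xi)|\leq C\langle\xi\rangle^3e^{-t|\xi|}$, the function $Z$ is holomorphic and bounded by $C$ in the tube $|\Im z|<t/2$.
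A second use of Lemma~\ref{lem:propagation} gives $|Z|\leq C\eps^{2\gamma}$ on $K'$, for some $\gamma\in(0,1)$.
Finally, by \eqref{eq:bessel-bounds}, Parseval's identity and the support of $H$,
\[
 c\,e^{-\lambda}\norm{P_\lambda H}^2\leq(2\pi)^{-3}\int_{\R^3}\widehat\Phi_t\,|\widehat H|^2\,d\xi=\int_{K'}Z\,\overline H\,dx\leq C\eps^{2\gamma}.\qedhere
\]
\end{proof}

Applying \eqref{eq:holder} to mollifications of $H$, in a smaller ball, we recover the following qualitative statement (cf.\ \cite[Lemma~A.1]{QXZ}).

\begin{corollary}\label{cor:uc}
If $H$ is a compactly supported distribution, and both $H$ and $\cR_0H$ vanish in an open ball, then $H=0$.
\end{corollary}

For two pairs in $\cA\times\cV$ we now write
\[
 \eta=\mu_1-\mu_2,\qquad X=\cC_{\mu_1,V_1}-\cC_{\mu_2,V_2}.
\]
The discrepancy $\delta$ is bounded by a constant, so $\delta\leq Ce^{-L}$.
We use it only as an upper bound for $\norm{\cT X\cT^\top}$.
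Hence we may assume $\delta>0$, and the case $\delta=0$ follows by letting an upper bound tend to zero.

\begin{lemma}\label{lem:covariance}
There is $c_0>0$ such that, for $\lambda=c_0L$,
\begin{equation}\label{eq:cov-low}
 \norm{P_\lambda XP_\lambda}\leq Ce^{-2\lambda}.
\end{equation}
Moreover,
\begin{equation}\label{eq:cov-log}
 \norm X_{H^m\to L^2}\leq CL^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:holder} twice, with $K'=K$ and a ball $Q\subset O$.
For $\norm g_{L^2(O)}\leq1$, the function $H=X\cT^\top g$ is supported in $K$, $\norm H\leq C$, and $\norm{\cT H}\leq\delta$.
Thus $\norm{P_\lambda X\cT^\top}\leq Ce^\lambda\delta^\gamma$.
By transposition, $\norm{\cT XP_\lambda}$ has the same bound.
Taking next $H=XP_\lambda h$ with $\norm h\leq1$, we get
\[
 \norm{P_\lambda XP_\lambda}\leq Ce^\lambda(e^\lambda\delta^\gamma)^\gamma\leq Ce^{2\lambda-\gamma^2L}.
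\]
This is \eqref{eq:cov-low} with $c_0=\gamma^2/4$.
For \eqref{eq:cov-log}, write $X=P_\lambda XP_\lambda+P_\lambda X(I-P_\lambda)+(I-P_\lambda)X$.
The last two terms have norm at most $C\lambda^{-m}$ from $H^m$ to $L^2$, because $X$ is bounded on $L^2$ and on $H^m$.
\end{proof}

\subsection{Recovery of the source strength}

Put $e_\tau(x)=e^{i\tau x_1}$, $R^\tau=e_{-\tau}Re_\tau$ and $\tau_0=\max\{1,6k\}$.

\begin{lemma}\label{lem:symbol}
There are constants $c_{j\nu}$, indexed by integers $j\geq1$ and multi-indices $\nu$, with $c_{1,0}=1$, such that
\[
 \Bigl\|R^\tau f-\sum_{2\sigma j+|\nu|<s}c_{j\nu}\,\tau^{-2\sigma j-|\nu|}\partial^\nu f\Bigr\|\leq C_s\tau^{-s}\norm f_{H^s}
\]
for all $s>0$, $\tau\geq\tau_0$ and $f\in H^s$ supported in $K$.
The same holds for $R^{-\tau}$, with $c_{j\nu}$ replaced by $(-1)^{\nu_1}c_{j\nu}$.
\end{lemma}

\begin{proof}
We use \eqref{eq:split} and write $\mathbf e=(1,0,0)$.
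The operator $\chi\cS\chi$ maps $H^{-s}$ to $L^2$, and $\norm{e_\tau f}_{H^{-s}}\leq C\tau^{-s}\norm f_{H^s}$ because $\tau\leq C\langle\xi\rangle\langle\xi+\tau\mathbf e\rangle$.
So $\cS$ contributes only to the remainder.
Since $\chi\partial^\nu f=\partial^\nu f$, it suffices to prove
\begin{equation}\label{eq:symbol}
 \Bigl|p(\xi+\tau\mathbf e)-\sum_{2\sigma j+|\nu|<s}c_{j\nu}\,\tau^{-2\sigma j-|\nu|}(i\xi)^\nu\Bigr|\leq C\Bigl(\frac{\langle\xi\rangle}\tau\Bigr)^s,\qquad\xi\in\R^3.
\end{equation}
For $|\xi|\leq\tau/2$ we have
\[
 p(\xi+\tau\mathbf e)=\Psi(\tau^{-2\sigma},\xi/\tau),\qquad
 \Psi(a,y)=\frac a{|\mathbf e+y|^{2\sigma}-k^{2\sigma}a}.
\]
The function $\Psi$ is smooth near the set $0\leq a\leq\tau_0^{-2\sigma}$, $|y|\leq1/2$, and it vanishes for $a=0$.
Let $c_{j\nu}$ be the coefficient of $a^j(iy)^\nu$ in its Taylor series at the origin, and expand to an order $N$ with $N\min\{2\sigma,1\}\geq s$.
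As $\langle\xi\rangle/\tau\leq2$, the Taylor remainder and the monomials with $2\sigma j+|\nu|\geq s$ are bounded by the right-hand side of \eqref{eq:symbol}.
For $|\xi|>\tau/2$, each term on the left of \eqref{eq:symbol} is separately bounded by the right-hand side.
The statement for $R^{-\tau}$ follows on replacing $\mathbf e$ by $-\mathbf e$.
\end{proof}

The next proposition recovers $\mu$ from $\cC_{\mu,V}$ by a linear formula in which $V$ does not appear.

\begin{proposition}\label{prop:formula}
There are real numbers $w_0,\dots,w_J$, depending only on $\sigma$ and $m$, such that for all $\mu\in\cA$, $V\in\cV$ and $\tau\geq\tau_0$,
\begin{equation}\label{eq:formula}
 \Bigl\|\mu-\sum_{j=0}^Jw_j\,e_{-2^j\tau}\,\cC_{\mu,V}(\chi e_{2^j\tau})\Bigr\|\leq C\tau^{-m}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\cI$ be the finite set of numbers in $[0,m)$ of the form $2\sigma j+l$ with integers $j,l\geq0$.
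For $\beta\geq0$, let $\cE_\beta$ be the class of families $(f_\tau)_{\tau\geq\tau_0}$ of functions supported in $K$ that have an expansion
\[
 f_\tau=\sum_{\alpha\in\cI,\ \alpha\geq\beta}\tau^{-\alpha}g_\alpha+h_\tau,\qquad
 \norm{g_\alpha}_{H^{m-\alpha}}\leq C,\quad\norm{h_\tau}\leq C\tau^{-m},
\]
with $g_\alpha$ independent of $\tau$ and supported in $K$.
All such bounds below are uniform in $\mu$ and $V$.
The constant families $\mu$ and $V$ belong to $\cE_0$.

If $a$ is $\mu$ or $V$, then $aR^\tau$ maps $\cE_\beta$ into $\cE_{\beta+2\sigma}$.
Indeed, $R^\tau$ is uniformly bounded on $L^2$, which takes care of $h_\tau$.
Lemma~\ref{lem:symbol} with $s=m-\alpha$ expands $\tau^{-\alpha}aR^\tau g_\alpha$, up to an error $O(\tau^{-m})$ in $L^2$, into multiples of
\[
 \tau^{-\alpha'}a\,\partial^\nu g_\alpha,\qquad\alpha'=\alpha+2\sigma j+|\nu|<m,\quad j\geq1.
\]
Here $\alpha'\in\cI$ and $\alpha'\geq\beta+2\sigma$, and $a\,\partial^\nu g_\alpha$ is bounded in $H^{m-\alpha'}$.

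The operator $A^\tau=e_{-\tau}A_Ve_\tau=(I+VR^\tau)^{-1}$ has norm at most $M$ on $L^2$, and
\[
 A^\tau-I=\sum_{n=1}^{N-1}(-VR^\tau)^n+A^\tau(-VR^\tau)^N.
\]
If $2\sigma N\geq m$, the last term maps $\cE_\beta$ to families that are $O(\tau^{-m})$ in $L^2$.
Hence $A^\tau-I$ also maps $\cE_\beta$ into $\cE_{\beta+2\sigma}$.
By \eqref{eq:identities},
\[
 e_{-\tau}\,\cC_{\mu,V}(\chi e_\tau)=A^\tau\bigl(\mu-\mu R^\tau A^\tau V\bigr),
\]
and this family differs from $\mu$ by an element of $\cE_{2\sigma}$.
Define the weights by
\[
 \sum_{j=0}^Jw_jz^j=\prod_{\alpha\in\cI\setminus\{0\}}\frac{z-2^{-\alpha}}{1-2^{-\alpha}}.
\]
Then $\sum_jw_j=1$ and $\sum_jw_j(2^j\tau)^{-\alpha}=0$ for $\alpha\in\cI\setminus\{0\}$, which gives \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
Let $\lambda=c_0L$ and $\tau=\lambda/(2^J+1)$.
If $\tau<\tau_0$, then $L$ is bounded and \eqref{eq:source} follows from $\norm\eta_{H^m}\leq2$.
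Otherwise we subtract the formulas \eqref{eq:formula} for the two pairs and apply $P_\tau$.
With $\tau_j=2^j\tau$, this gives
\[
 \norm\eta\leq\norm{(I-P_\tau)\eta}+\norm{P_\tau\eta}
 \leq C\tau^{-m}+\sum_{j=0}^J|w_j|\,\norm{P_\tau\bigl(e_{-\tau_j}X(\chi e_{\tau_j})\bigr)}.
\]
Since $\tau+\tau_j\leq\lambda$, we have $\norm{P_\tau(e_{-\tau_j}h)}\leq\norm{P_\lambda h}$ for every $h$, and
\[
 \norm{(I-P_\lambda)(\chi e_{\tau_j})}\leq\norm{(I-P_\tau)\chi}\leq C\tau^{-m}.
\]
By \eqref{eq:cov-low}, each term of the sum is therefore at most $C(e^{-2\lambda}+\tau^{-m})\leq CL^{-m}$.
This proves the $L^2$ estimate.
The $L^\infty$ estimate follows from the interpolation inequality
\begin{equation}\label{eq:agmon}
 \norm\eta_{L^\infty}\leq C\norm\eta^{1-3/(2m)}\norm\eta_{H^m}^{3/(2m)}.\qedhere
\end{equation}
\end{proof}

Smoothness of the medium was needed only to eliminate it.
For an admissible $V\in L^\infty$ supported in $K$, we define the field in $O$ by \eqref{eq:wiener}, so that $F_{\mu,V}$ is again the kernel of $\cT\cC_{\mu,V}\cT^\top$.

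\begin{proposition}\label{prop:rough}
Let $V_1=V_2=V\in L^\infty$ be admissible and supported in $K$.
Then \eqref{eq:source} holds for all $\mu_1,\mu_2\in\cA$, with a constant depending on $V$.
\end{proposition}

\begin{proof}
The proof of \eqref{eq:cov-low} used only the $L^2$ bound of $X$, so that estimate remains valid.
By \eqref{eq:green-complex} and Young's inequality, $RV$ is bounded on $L^\infty$ and some power $(RV)^N$ maps $L^2$ to $L^\infty$.
Hence $A_V^\top=\sum_{n<N}(-RV)^n+(-RV)^NA_V^\top$ is bounded on $L^2\cap L^\infty$.
The function $(I+RV)\chi$ is continuous and compactly supported, so it can be approximated in $L^2\cap L^\infty$ by band-limited functions.
Given $\eps\in(0,1/2)$, we thus find a band-limited $\phi\in L^2$ such that $v=A_V^\top\phi$ satisfies $|v-1|\leq\eps$ on $K$.

Put $H=X\phi=A_V(\eta v)$.
Then $\norm H$ is comparable to $\norm\eta$, with constants independent of $\eps$.
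Since $H=\eta v-VRH$, we get
\[
 \norm\eta\leq C\Bigl(\norm{P_\lambda H}+\norm{(I-P_\lambda)\eta}+\eps\norm\eta+\norm{(I-P_\lambda)VR}\norm\eta\Bigr).
\]
As $VR$ is compact, the last two terms are absorbed once $\eps$ is fixed small and $\lambda=c_0L$ is large.
For large $\lambda$ we also have $P_\lambda H=P_\lambda XP_\lambda\phi$.
So $\norm\eta\leq CL^{-m}$, and \eqref{eq:agmon} finishes the proof.
\end{proof}

\subsection{Recovery of the medium}

We first show that sources placed in any ball reach every point of $K$.

\begin{lemma}\label{lem:nonvanishing}
Let $V\in\cV$, and let $Q\subset K$ be an open ball.
There are finitely many $\psi_j\in C_c^\infty(Q)$ such that $\sum_j|R_V\psi_j|\geq1$ on $K$.
\end{lemma}

\begin{proof}
The functions $R_V\psi$ lie in $H^m$ and are continuous.
By compactness it suffices to find, for each $y\in K$, some $\psi\in C_c^\infty(Q)$ with $(R_V\psi)(y)\neq0$.
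Let $\delta_y\in H^{-m}$ be the Dirac mass at $y$, and put $H=A_V\delta_y$.
Then $H$ is supported in $K$,
\[
 H+VRH=\delta_y,\qquad(R_V\psi)(y)=\langle RH,\psi\rangle.
\]
If no such $\psi$ exists, then $\cR_0H=RH=0$ in $Q$, and the equation shows that $H=0$ in $Q\setminus\{y\}$.
Corollary~\ref{cor:uc} gives $H=0$, which contradicts the equation.
\end{proof}

\begin{lemma}\label{lem:coercive}
Let $V_1,V_2\in\cV$, let $\mu\in\cA$ satisfy $\norm\mu\geq\eps_0$, and let $U\in L^2$ be supported in $K$.
Then the operator $S\phi=\mu R_{V_1}(U\phi)+UR_{V_2}(\mu\phi)$ satisfies
\[
 \norm U\leq C\norm S_{H^m\to L^2},
\]
where $C$ depends on $\eps_0$ but not on $V_1,V_2,\mu$ or $U$.
\end{lemma}

\begin{proof}
Otherwise there are sequences $V_{1,n},V_{2,n},\mu_n,U_n$ with $\norm{U_n}=1$ and $\norm{S_n}_{H^m\to L^2}\to0$.
Fix $s\in(3/2,m)$.
After passing to a subsequence, $V_{i,n}\to V_i\in\cV$ and $\mu_n\to\mu\in\cA\setminus\{0\}$ in $H^s$, and $U_n\to U$ weakly in $L^2$.
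Let $\phi\in H^m$.
By Lemma~\ref{lem:mapping} and the compactness of $R_{V_1}$, the functions $\mu_nR_{V_{1,n}}(U_n\phi)$ converge to $\mu R_{V_1}(U\phi)$ in $L^2$.
By the same lemma, $R_{V_{2,n}}(\mu_n\phi)\to R_{V_2}(\mu\phi)$ uniformly.
Hence
\begin{equation}\label{eq:strong}
 U_nR_{V_2}(\mu\phi)\longrightarrow-\mu R_{V_1}(U\phi)\quad\text{strongly in }L^2.
\end{equation}
Comparing with the weak limit, we obtain
\begin{equation}\label{eq:limit}
 \mu R_{V_1}(U\phi)+UR_{V_2}(\mu\phi)=0\qquad\text{for all }\phi\in H^m.
\end{equation}

Choose an open ball $Q$ on whose closure $\mu$ is positive.
We claim that $U=0$ in $Q$.
For $\psi\in C_c^\infty(Q)$ we have $\psi/\mu\in H^m$, since smooth functions vanishing at zero act on $H^m$ by composition.
Take $\phi=\psi/\mu$ in \eqref{eq:limit} and pair with $\psi'/\mu$, where $\psi'\in C_c^\infty(Q)$.
The symmetry of $R_{V_1}$ gives
\begin{equation}\label{eq:tested}
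 \int_Q\frac U\mu\bigl(\psi\,R_{V_1}\psi'+\psi'R_{V_2}\psi\bigr)\,dx=0.
\end{equation}
Let $a\in C_c^\infty(Q)$ and $V\in\cV$.
Lemma~\ref{lem:symbol}, with $s$ slightly larger than $2\sigma$, shows that $\tau^{2\sigma}R^{\pm\tau}a\to a$ in $L^2$ as $\tau\to\infty$.
In particular, $\tau^{2\sigma}VR(ae_{\pm\tau})$ tends weakly to zero.
Since $R_V=R-R_VVR$ and $R_V$ is compact, it follows that
\[
 \tau^{2\sigma}e_{\mp\tau}R_V(ae_{\pm\tau})\longrightarrow a\quad\text{in }L^2.
\]
Now take $\psi=ae_\tau$ and $\psi'=a'e_{-\tau}$ in \eqref{eq:tested}, multiply by $\tau^{2\sigma}$, and let $\tau\to\infty$.
We obtain $\int_Q(U/\mu)\,aa'\,dx=0$ for all $a,a'\in C_c^\infty(Q)$, which proves the claim.

For $\phi=\psi/\mu$ we therefore have $U\phi=0$, and \eqref{eq:strong} becomes $U_nR_{V_2}\psi\to0$ in $L^2$.
This holds for every $\psi\in C_c^\infty(Q)$.
By Lemma~\ref{lem:nonvanishing}, $\norm{U_n}\to0$, a contradiction.
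\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:medium}]
Put $U=V_1-V_2$.
By \eqref{eq:identities},
\begin{align*}
 (I+V_1R)\,\cC_{\mu_1,V_1}(I+RV_2)&=\mu_1-\mu_1R_{V_1}U,\\
 (I+V_1R)\,\cC_{\mu_2,V_2}(I+RV_2)&=\mu_2+UR_{V_2}\mu_2.
\end{align*}
If $S$ is the operator of Lemma~\ref{lem:coercive} with $\mu=\mu_1$, subtraction gives
\[
 S=(I+UR_{V_2})\,\eta-(I+V_1R)X(I+RV_2).
\]
Multiplication by $\eta$ has norm at most $C\norm\eta$ from $H^m$ to $L^2$.
The operators $I+UR_{V_2}$ and $I+V_1R$ are bounded on $L^2$, and $I+RV_2$ is bounded on $H^m$.
Lemma~\ref{lem:coercive}, Theorem~\ref{thm:source} and \eqref{eq:cov-log} now yield
\[
 \norm U\leq C\norm S_{H^m\to L^2}\leq C\norm\eta+C\norm X_{H^m\to L^2}\leq CL^{-m}.
\]
The $L^\infty$ bound follows from \eqref{eq:agmon} applied to $U$.
\end{proof}

\subsection{Sharpness}

We use the following consequence of Cauchy's inequalities on complex lines.
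Suppose that a function, possibly with values in a Banach space, is holomorphic and bounded by $C$ in a complex ball.
Then its Taylor polynomial of degree less than $N$ approximates it within $2C\,2^{-N}$ on the concentric ball of half the radius.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Suppose that $V$ is analytic in a ball contained in $K$.
By Lemma~\ref{lem:analytic}, there is a cube $Q_0$ in the interior of $K$ on which all the products $v_xv_z$, $x,z\in O$, are within $C2^{-N}$ of polynomials of degree less than $N$.
These polynomials form a space $Y$ of dimension at most $N^3$.
Lemma~\ref{lem:bumps} provides a real $\eta\in C_c^\infty(Q_0)$ that annihilates $Y$ and satisfies
\[
 \norm\eta_{H^m}\leq1,\qquad\norm\eta_{L^\infty}\geq cN^{-(m-3/2)}.
\]
Fix a nonnegative $\chi_0\in C_c^\infty(\operatorname{int}K)$ equal to one on $Q_0$.
For small fixed $c_1,c_2>0$, the functions $c_1(\chi_0\pm c_2\eta)$ belong to $\cA$.
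By \eqref{eq:covariance}, their data differ by at most $C2^{-N}$.
The smallest $N\geq1$ with $C2^{-N}\leq\delta$ is $O(L)$, and the first bound follows.

For a general $V\in\cV$, the map $x\mapsto v_x\in L^2$ is holomorphic in a complex neighborhood of $\overline O$, by \eqref{eq:wiener} and \eqref{eq:green-complex}.
Covering $\overline O$ by finitely many small balls, we find a space of dimension at most $CN^3$ that approximates every $v_x$ within $C2^{-N}$ in $L^2$.
The products $v_xv_z$ are then within $C2^{-N}$, in $L^1$, of a space $Y$ of dimension at most $CN^6$.
The preceding argument, on any cube in the interior of $K$, gives the second bound.

(ii) The admissible potentials form an open subset of $\cX$, on which $F_{\mu,V}$ depends continuously on $V$.
Let $\cX_n$ be the set of admissible $V$ such that
\[
 \norm{\mu_1-\mu_2}_{L^\infty}\leq nL^{-(m-3/2)-1/n}\qquad\text{for all }\mu_1,\mu_2\in\cA,
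\]
with $L$ given by \eqref{eq:delta} for $V_1=V_2=V$.
Each $\cX_n$ is relatively closed, and the set in the statement is contained in their union.
By (i), no element of $\cX_n$ is analytic in a ball contained in $K$.
But such potentials are dense in $\cX$.
Indeed, if $g_\eps$ is a Gaussian approximate identity, then $V+\chi_0(g_\eps*V-V)$ is analytic in $Q_0$ and tends to $V$.
Hence each $\cX_n$ is nowhere dense.

(iii) Place the origin at an interior point of $K$, and fix a nonzero $\mu\in\cA$ vanishing near it.
Let $Q\subset K$ be a ball centered at the origin, so small that on $Q$ all the functions $G(x-\cdot)$, $x\in O\cup\supp\mu$, are bounded by $C$ and are within $C2^{-N}$ of polynomials of degree less than $N$.
Let $\vartheta$ be the angle about the third axis.
Fix a nonzero real $a\in C_c^\infty(Q)$ that is independent of $\vartheta$ and vanishes near the axis.
For $n=2N$ put
\[
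 V_\pm=\pm c_1n^{-m}a\cos(n\vartheta).
\]
Then $\norm{V_+-V_-}\geq cN^{-m}$, and $\norm{V_\pm}_{H^m}\leq Cc_1$ by interpolation between integer orders.
For a small fixed $c_1$, we have $V_\pm\in\cV$, and the series
\[
 T_\pm=A_{V_\pm}V_\pm=\sum_{j\geq0}(-V_\pm\cR_0)^jV_\pm
\]
defines uniformly bounded operators on $L^2(Q)$.

We claim that $t_\pm=\langle T_\pm p_1,p_2\rangle$ coincide when $p_1,p_2$ are polynomials of degree less than $N$.
By linearity we may assume that $p_j$ depends on $\vartheta$ through a factor $e^{il_j\vartheta}$ with $|l_j|<N$.
The rotation by $\pi/n$ about the axis commutes with $\cR_0$ and interchanges $V_+$ and $V_-$.
Thus $t_+=\zeta t_-$ and $t_-=\zeta t_+$, where $\zeta=e^{i\pi(l_1+l_2)/n}$.
If $l_1+l_2=0$, then $\zeta=1$.
Otherwise $\zeta^2\neq1$, and $t_+=t_-=0$.
This proves the claim.

By \eqref{eq:identities}, the functions in \eqref{eq:wiener} for the media $V_\pm$ are
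\[
 v_x^\pm(y)=G(x-y)-\bigl\langle T_\pm G(x-\cdot),G(y-\cdot)\bigr\rangle,\qquad x\in O,\ y\in\supp\mu.
\]
They are uniformly bounded, and the claim gives $|v_x^+-v_x^-|\leq C2^{-N}$ on $\supp\mu$.
By \eqref{eq:covariance}, the data differ by at most $C2^{-N}$.
We choose $N=O(L)$ as in (i).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For the stochastic fractional Helmholtz equation, exterior correlations at one frequency determine the source strength with the modulus of continuity $L^{-(m-3/2)}$ in $L^\infty$.
This rate cannot be improved, and it is the same whether or not the medium is known.
A nonzero source also reveals the medium, at the optimal rate $L^{-m}$ in $L^2$.

Two questions are not settled here.
For an individual known medium that is analytic nowhere in $K$, we have shown only that $\omega_V$ lies between multiples of $L^{-(2m-3)}$ and $L^{-(m-3/2)}$, and that the upper exponent is generically the best possible.
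We also do not know whether the $L^\infty$ exponent for the medium in \eqref{eq:medium} is optimal.

\appendix

\section{Useful lemmas}

The first lemma is classical.

\begin{lemma}\label{lem:propagation}
Let $\Omega\subset\C^3$ be open and connected, let $\Omega'\subset\Omega$ be compact, and let $Q\subset\R^3$ be a ball with $\overline Q\subset\Omega$.
There are $C>0$ and $\gamma\in(0,1)$ such that every holomorphic $f$ with $|f|\leq1$ in $\Omega$ satisfies
$\sup_{\Omega'}|f|\leq C\norm f_{L^2(Q)}^\gamma$.
\end{lemma}

\begin{proof}
The gradient of $f$ is bounded on $Q$ by a fixed constant, so $\eps=\sup_Q|f|\leq C\norm f_{L^2(Q)}^{2/5}$.
In one variable, the two-constants theorem gives an absolute $\alpha\in(0,1)$ with the following property.
If $|g|\leq1$ for $|z|<2h$ and $|g|\leq\eps$ on $[-h,h]$, then $|g|\leq\eps^\alpha$ for $|z|\leq h$.
Applying this in each variable in turn, we get $|f|\leq\eps^{\alpha^3}$ on a small polydisc about the center of $Q$.
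Hadamard's three-circles theorem, applied on complex lines, carries such a bound along a finite chain of balls covering $\Omega'$.
\end{proof}

The next proof uses the method of analytic distortion \cite{Hun}.

\begin{lemma}\label{lem:analytic}
Let $V\in\cV$ be real analytic in an open ball $Q\subset K$.
Then the functions $v_x$, $x\in O$, extend to uniformly bounded holomorphic functions on a fixed complex neighborhood of the center of $Q$.
\end{lemma}

\begin{proof}
Take a real $\psi\in C_c^\infty(Q)$ equal to one on a concentric ball $Q'$.
For small $z\in\C^3$ put $\Theta_z(y)=y+\psi(y)z$, and define on $L^2(K)$
\[
 T_zf(y)=\int_KG\bigl(\Theta_z(y)-\Theta_z(y')\bigr)\,V(\Theta_z(y'))\,\bigl(1+z\cdot\nabla\psi(y')\bigr)f(y')\,dy'.
\]
Here the holomorphic extension of $V$ is used near $\supp\psi$.
Since $|\psi(y)-\psi(y')|\leq C|y-y'|$, estimate \eqref{eq:green-complex} shows that the kernel is holomorphic in $z$ and bounded by $C|y-y'|^{2\sigma-3}$.
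By Schur's test, $T_z$ is a holomorphic family of bounded operators.
The operator $T_0$ is compact, and $I+T_0$ is surjective because $I+RV$ is.
Hence $I+T_z$ has a holomorphic and bounded inverse for small $z$.

On $K$ we have $(I+T_0)v_x=G(x-\cdot)$.
For small real $z$, the map $\Theta_z$ is a diffeomorphism of $\R^3$ that preserves $K$, with Jacobian $1+z\cdot\nabla\psi$.
A change of variables gives
\[
 v_x\circ\Theta_z=(I+T_z)^{-1}G\bigl(x-\Theta_z(\cdot)\bigr).
\]
The right-hand side is holomorphic and bounded in $L^2(K)$ for small complex $z$, uniformly in $x\in O$.
On $Q'$ the left-hand side is $v_x(\cdot+z)$.
Cauchy's inequalities therefore give $\norm{\partial^\nu v_x}_{L^2(Q')}\leq C^{|\nu|+1}\nu!$ for all $\nu$.
By Sobolev embedding, bounds of the same form hold pointwise, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:bumps}
Let $Q_0$ be an open cube and $n\geq1$.
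For every subspace $Y\subset L^1(Q_0;\C)$ of dimension at most $n$, there is a real $\eta\in C_c^\infty(Q_0)$ such that $\langle\eta,g\rangle=0$ for all $g\in Y$ and
\[
 \norm\eta_{H^m}\leq1,\qquad\norm\eta_{L^\infty}\geq c\,n^{-(m-3/2)/3},
\]
where $c>0$ depends only on $m$ and $Q_0$.
\end{lemma}

\begin{proof}
Divide $Q_0$ into $\ell^3$ equal cubes, where $\ell=\lceil(4n)^{1/3}\rceil$.
In the $j$th cube place a rescaled copy $\phi_j$ of a fixed real test function with maximum one.
The vectors $a\in\R^{\ell^3}$ for which $\sum_ja_j\phi_j$ annihilates $Y$ form a subspace of dimension at least $\ell^3-2n\geq\ell^3/2$.
The orthogonal projection onto this subspace has trace at least $\ell^3/2$, so one of its diagonal entries is at least $1/2$.
Let $a$ be the corresponding column.
Then $|a|\leq1$ and $\max_ja_j\geq1/2$.
As the supports are disjoint, $\|\sum_ja_j\phi_j\|_{H^s}\leq C\ell^{s-3/2}$ for integers $s\geq0$, and by interpolation for $s=m$.
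Take $\eta=c\,\ell^{3/2-m}\sum_ja_j\phi_j$.
\end{proof}

\end{document}
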